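# Metrisability of projective structures in dimension $n\ge3$: a complete criterion of sharp order $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eastwood solved the local metrisability problem for generic three-dimensional projective structures. We remove both the genericity assumption and the restriction on the dimension. For every smooth projective structure in dimension $n\ge3$ we give a necessary and sufficient condition for local metrisability in any prescribed signature, valid on a dense open set of points. The condition is computed by linear algebra from $n$ derivatives of the connection. We show that $n-1$ derivatives do not suffice, in any dimension and any signature.

## 1. Introduction

Let $M$ be a connected smooth manifold of dimension $n\geq 3$, and write $T=TM$. A *projective structure* is a class of torsion-free connections with the same unparameterised geodesics. It is *metrisable* if it contains the Levi-Civita connection of a metric of some signature. We work locally, with a representative $\nabla$ that preserves a volume form $\epsilon$.

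We regard elements of $S^kT$ as polynomials on $T^*$, with product $\odot$. An endomorphism $E$ of $T$ acts on them as a derivation, written $E\cdot\sigma$. By work of Sinjukov and Mikeš (see [Mi, EM]), the metrics in the projective class correspond to the non-degenerate solutions $\sigma\in\Gamma(S^2T)$ of the equation
$$\nabla_X\sigma=X\odot\mu\quad\text{for all }X\text{ and some vector field }\mu.\tag{1}$$

### Known results

Bryant, Dunajski and Eastwood [BDE] solved the metrisability problem for real-analytic surfaces.

In dimension $n$, Eastwood and Matveev [EM] prolonged (1) to an invariant connection on a bundle of rank $(n+1)(n+2)/2$. Nurowski [N] derived obstructions and an algorithm from the prolonged system. In principle one can treat any given structure by differentiating the curvature of this connection until its kernel stabilises. Counting dimensions bounds the differential order of that procedure by about $n^2/2$. The problem of finding a Ricci-flat or Einstein metric in a projective class was treated in [Ma, GM] under non-degeneracy assumptions.

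In dimension three, Dunajski and Eastwood [DE] found explicit obstructions, notably a tensor $Q$ quadratic in the Weyl curvature. Eastwood [E] then gave necessary and sufficient conditions, of order four in the connection, for generic structures. He assumes that a certain pencil of conics has a particular normal form, and that two associated functions $\phi,\psi$ do not both vanish. These assumptions can fail at every point. They do so for every Riemannian metric with a double Ricci eigenvalue, and whenever (1) has two independent solutions.

### The criterion

For $B\in\operatorname{End}T$ put
$$\Phi_B(X,Y)=X\odot BY-Y\odot BX .$$
Let $R$ be the curvature of $\nabla$, and define pointwise
$$P_1=\{\sigma\in S^2T:\ \text{for some }B,\ R(X,Y)\cdot\sigma=\Phi_B(X,Y)\text{ for all }X,Y\}.$$
For a subbundle $P\subset S^2T$ define $P'\subset P$ by
$$P'(x)=\{\sigma(x):\ \sigma\in\Gamma(P),\ \text{and for some }\mu\in T_x,\ \nabla_X\sigma-X\odot\mu\in P(x)\text{ for all }X\in T_x\}.$$
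This condition depends only on $\sigma(x)$. If $(\sigma_i)$ is a frame of $P$, then $f^i\sigma_i\in P'$ exactly when the linear algebraic system
$$f^i\,\nabla_a\sigma_i^{bc}=\alpha^i_a\,\sigma_i^{bc}+\delta_a{}^{(b}\mu^{c)}\tag{2}$$
can be solved for $\alpha$ and $\mu$. Set $P_{j+1}=P_j'$.

Call $x$ *regular* if $P_1,\dots,P_n$ successively have constant rank near $x$. For **every** projective structure the regular points form a dense open set, and the $P_j$ are projectively invariant (§2). Near a regular point, Cramer's rule gives a frame of $P_j$ that is rational in the Christoffel symbols and their derivatives of order at most $j$.

Let $W$ denote the projective Weyl tensor.

**Theorem 1.** *Let $x$ be a regular point of a smooth projective structure in dimension $n\ge3$.*

*(a) The structure is metrisable near $x$ by a metric of signature $(p,q)$ if and only if $P_n(x)$ contains a non-degenerate form of signature $(p,q)$.*

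*(b) If $W(x)\neq0$ and $P_1(x)$ contains a non-degenerate form, then $\sigma\mapsto\sigma(x)$ is an isomorphism from the space of germs of solutions of (1) at $x$ onto $P_n(x)$.*

The next theorem shows that $n$ is the exact differential order of the problem.

**Theorem 2.** *Fix $n\ge3$ and a signature. All metrics below have this signature.*

*(a) A projective structure is metrisable near a regular point $x$ if and only if its $n$-jet at $x$ is the $n$-jet of a metrisable structure.*

*(b) There are two real-analytic projective structures on $\mathbb R^n$, both regular everywhere, whose $(n-1)$-jets are isomorphic at every point. The first is metrisable. For the second, (1) has no non-zero solution on any open set.*

*(c) Regularity cannot be dropped from (a), even if infinite jets are used. There is a smooth structure whose infinite jet at some point is that of the flat structure, but for which (1) has no non-zero solution on any open set.*

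In dimension three the criterion is very short. Following [DE], put
$$V^{ab}{}_c=\epsilon^{dea}W_{de}{}^b{}_c,\qquad Q_{ab}{}^c=\epsilon_{pq(a}V^{pr}{}_{b)}V^{qc}{}_r .$$
By [E, §1], $Q=0$ if and only if $V^{ab}{}_c=\sigma_1^{d(a}\sigma_2^{b)e}\epsilon_{cde}$ for some $\sigma_1,\sigma_2\in S^2T$. If $V\ne0$, then $V$ determines the *pencil* spanned by $\sigma_1$ and $\sigma_2$. Where $V$ vanishes identically the structure is flat, hence locally metrisable.

**Theorem 3.** *Let $n=3$ and $V(x)\ne0$. For metrisability near $x$ it is necessary that $Q=0$ near $x$ and that the pencil at $x$ contain a non-degenerate form. Assume this, and take any local frame $\sigma_1,\sigma_2$ of the pencil. Then (2) is a system of $18$ linear equations in the $11$ unknowns $(f,\alpha,\mu)$, and its solution space has dimension $d\le2$. Suppose $d$ is constant near $x$.*

- *If $d=0$, the structure is not metrisable near $x$.*
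- *If $d=2$, it is metrisable near $x$, and (1) has exactly two independent local solutions.*
- *If $d=1$, let $\tau=f^i\sigma_i$ come from a smooth nowhere zero solution of (2). The structure is metrisable near $x$ if and only if $\tau(x)$ is non-degenerate and, near $x$,*
$$\big(\nabla_a\tau^{bc}-\tfrac25\omega_a\tau^{bc}\big)_\circ=0,\qquad\text{where }\ \omega_a=\tau_{bc}(\nabla_a\tau^{bc})_\circ .$$

Here $\circ$ denotes the trace-free part and $\tau_{bc}$ is the inverse of $\tau^{bc}$. Theorem 3 covers the structures excluded in [E] and needs no normal form. It also shows that the fourth-order condition in [E], exactness of $\omega$, follows from the others.

Our first lemma on $P_1$ has the following by-product.

**Proposition 4.** *If $W\not\equiv0$, the solution space of (1) has dimension at most $n(n-1)/2$.*

Flat structures have non-degenerate local solutions. So this proves the local bound conjectured by Contatto for structures all of whose solutions are degenerate (see [E, §1]). That bound was known for $n=3$ [E, Theorem 4] and for solutions with a common kernel [C]. Contatto's examples [C] attain it.

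### Method

The sequence $(P_j)$ extends Eastwood's reduction to a pencil. It is an analogue of the derived flag of a linear connection [A]. The proof rests on two new facts.

1. Although $P_1$ may have rank quadratic in $n$, each strict step of the sequence lowers the number of *functionally independent* quadratic forms (§4).
2. Once the sequence stabilises, no integrability condition remains (§5).

## 2. Preliminaries

For a bilinear form $S$ on $T$ put $\hat S(X,Y)U=S(Y,U)X-S(X,U)Y$. Then
$$\hat S(X,Y)\cdot\sigma=\Phi_B(X,Y),\qquad BY=2\sigma(S(Y,\cdot),\cdot).\tag{3}$$
We have $R=W+\hat S$, where $S=\mathrm{Ric}/(n-1)$ is symmetric. The tensor $W$ is totally trace-free and projectively invariant. It vanishes identically exactly when the structure is locally flat. By (3), we may replace $R$ by $W$ in the definition of $P_1$.

The other volume-preserving representatives are
$$\tilde\nabla_XY=\nabla_XY+du(X)Y+du(Y)X .$$
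This connection preserves $e^{(n+1)u}\epsilon$, and
$$\tilde\nabla_X(e^{-2u}\sigma)=e^{-2u}\big(\nabla_X\sigma+2X\odot\sigma(du,\cdot)\big).\tag{4}$$
Hence the $P_j$ are projectively invariant.

Differentiating (1) gives $R(X,Y)\cdot\sigma=-\Phi_{\nabla\mu}(X,Y)$. So every solution is a section of $P_1$ and, by induction, of every $P_j$ where it is defined.

We need the correspondence with metrics at the level of jets. For non-degenerate $\sigma$ define a metric by $g_\sigma^{-1}=|\det\sigma|\,\sigma$, where the determinant is taken using $\epsilon$. This is a signature-preserving bijection onto the set of metrics. Let $\nabla^\sigma$ be the $\epsilon$-preserving connection in the projective class of $g_\sigma$. By (4) with $e^{2u}=|\det\sigma|$, the tensor $\sigma$ solves (1) for $\nabla^\sigma$. Thus, if the $k$-jets of $\nabla$ and $\nabla^\sigma$ agree at $x$, then $\sigma$ solves (1) for $\nabla$ up to an error whose $k$-jet vanishes at $x$.

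Conversely, suppose $\sigma$ solves (1) for $\nabla$. The tensor $K=\nabla-\nabla^\sigma$ is symmetric and trace-free, and $K_X\cdot\sigma=X\odot\nu$ for some $\nu$. Tracing with $\sigma^{-1}$ gives $\nu=0$. Each $K_X$ is then skew with respect to $\sigma$. Since $K_XY=K_YX$, this forces $K=0$.

We shall also use the following observation:
$$\text{if }\Phi_B(e,\cdot)=0\text{ for some }e\ne0,\text{ then }B\text{ is scalar and }\Phi_B=0.\tag{5}$$
Indeed, $e\odot BY=Y\odot Be$ for all $Y$ forces $Be=ce$, and then $BY=cY$.

**Lemma 5.** *At a point where $W\neq0$, we have $\dim P_1\le n(n-1)/2$, and there is no $\mu\ne0$ with $T\odot\mu\subset P_1$.*

*Proof.* We degenerate to an extremal weight vector, as is done for symmetry bounds in [KT]. Complexify. The Weyl tensors form an irreducible $\mathrm{SL}_n(\mathbb C)$-module, with extremal weight vector
$$W_0(X,Y)U=(\theta^1\wedge\theta^2)(X,Y)\,\theta^1(U)\,e_n ,$$
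where $(e_i)$ and $(\theta^i)$ are dual bases.

Consider the set of lines $[W]$ for which one of the two assertions fails. It is invariant. It is also Zariski closed: the first failure is a rank condition, and the second defines the projection of a closed set of pairs $([W],[\mu])$. If this set is non-empty, it contains $[W_0]$ by Borel's fixed point theorem.

Now $W_0(e_n,\cdot)=0$. By (5), $\sigma$ lies in $P_1(W_0)$ exactly when $W_0(X,Y)\cdot\sigma=0$ for all $X,Y$, that is, when $\sigma(\theta^1,\cdot)=0$. So $P_1(W_0)=S^2\langle e_2,\dots,e_n\rangle$. This space has dimension $n(n-1)/2$ and contains no non-zero $e_1\odot\mu$. Both assertions hold for $W_0$, so the set is empty. ∎

The space $P_1$ is the kernel of a smooth bundle map, so it has locally constant rank on a dense open set. Near a point of that set, Lemma 5 leaves two possibilities. Either $W\equiv0$, and all $P_j$ equal $S^2T$, or $W\ne0$.

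In the second case, let $P\subset P_1$ be a subbundle. By Lemma 5, the map
$$(T^*\otimes P)\oplus T\to T^*\otimes S^2T,\qquad(\alpha,\mu)\mapsto\big(X\mapsto\alpha(X)+X\odot\mu\big)\tag{6}$$
is injective. Hence $P'$ is the kernel of the smooth bundle map $\sigma\mapsto[\nabla\sigma]$ from $P$ to the cokernel of (6). By induction, the regular points form a dense open set.

*Proof of Proposition 4.* Work near a point $x$ where $W\ne0$ and $P_1$ has locally constant rank. By injectivity of (6) there is a smooth projection $\pi:T^*\otimes S^2T\to T^*\otimes P_1$ that kills all tensors $X\mapsto X\odot\mu$. Then $\pi\circ\nabla$ is a connection on $P_1$, and every solution of (1) is parallel for it.

A solution vanishing at $x$ therefore vanishes near $x$. It then vanishes on $M$, because solutions correspond to parallel sections of the prolongation connection [EM, Theorem 3.1]. So the solution space injects into $P_1(x)$, and Lemma 5 applies. ∎

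## 3. The algebra of $P_1$

In this section we work at one point. We assume that $W\neq0$ and that $P_1$ contains a non-degenerate form, which we write as $g^{-1}$.

The next lemma is essentially due to Bolsinov, Kiosak and Matveev [BKM]. We include a proof, since $g$ is not yet known to come from a solution of (1).

**Lemma 6.** *If $\dim P_1\ge3$, there is a non-zero algebraic curvature tensor $Z$ of $g$, of the form $Z=W+\hat S_0$, such that*
$$P_1=\{\sigma:\ Z(X,Y)\cdot\sigma=0\text{ for all }X,Y\}.$$

*Proof.* By (3) we can choose a bilinear form $S_1$ such that $R_1=W+\hat S_1$ annihilates $g^{-1}$. Then $R_1(X,Y)\in\mathfrak{so}(g)$. Taking the trace shows that $S_1$ is symmetric, so $R_1$ satisfies the first Bianchi identity. Thus $R_1$ is an algebraic curvature tensor of $g$. Identify $X\wedge Y$ with $\hat g(X,Y)$. Then $R_1$ is an operator on $\mathfrak{so}(g)$, symmetric for the trace form.

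Use $g$ to identify $S^2T$ with the self-adjoint endomorphisms. If $R_1(X,Y)\cdot\sigma=\Phi_B(X,Y)$, the $g$-trace shows that $B$ is self-adjoint. In that case $\Phi_B(X,Y)$ corresponds to $\frac12[X\wedge Y,B]$. So $A\in P_1$ if and only if there is a self-adjoint $B$ with
$$[R_1(E),A]=[E,B]\quad\text{for all }E\in\mathfrak{so}(g).\tag{7}$$
Here $B$ is unique modulo the identity $I$. Taking adjoints for the trace form gives $R_1([A,H])=[B,H]$ for all self-adjoint $H$.

Let $(A_1,B_1)$ and $(A_2,B_2)$ satisfy (7). Computing $R_1([A_1,A_2])$ in two ways gives $[B_1,A_2]=[A_1,B_2]$. Equivalently, $L=B_2A_1-A_2B_1$ is self-adjoint. Putting $E=[A_1,H]$ in (7) for the second pair gives $[[B_1,H],A_2]=[[A_1,H],B_2]$, that is,
$$B_1HA_2+A_2HB_1-A_1HB_2-B_2HA_1+LH+HL=0 .$$
Regard self-adjoint endomorphisms as symmetric bilinear forms, and put
$$\Theta=B_1\otimes A_2+A_2\otimes B_1-A_1\otimes B_2-B_2\otimes A_1+L\otimes I+I\otimes L .$$
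Taking $H=v\otimes g(v,\cdot)$ gives $\Theta(v,w,v,w')=0$. So $\Theta$ is skew in its first and third arguments and symmetric in its first two. Therefore $\Theta=0$.

It follows that $B_1A_2=A_1B_2$ in the symmetric algebra of the vector space $S^2T/\mathbb RI$. If $A_1,A_2$ are independent modulo $I$, unique factorisation gives a number $k$ with $B_i\equiv kA_i$ modulo $I$ for $i=1,2$.

Such a pair exists because $\dim P_1\ge3$. Every non-scalar $A\in P_1$ is independent modulo $I$ of $A_1$ or of $A_2$, so the same $k$ works for all $A$. Take $Z=R_1-k\hat g$. It is non-zero because $W\ne0$. ∎

**Lemma 7.** *Let $0\ne E\in\mathfrak{so}(g)$, and let $m$ be a function on a non-empty open subset of $T^*$. Suppose that every $m\,\Phi_E(X,Y)$ is the restriction of a homogeneous polynomial of degree $k+2$. Then $m$ agrees on a non-empty open set with a homogeneous polynomial of degree $k$.*

*Proof.* On an open set, $m$ is a rational function whose reduced denominator divides every $\Phi_E(X,Y)$. The common complex zero set of these quadrics is $\{\xi:\xi\wedge E^*\xi=0\}$, the union of the eigenspaces of $E^*$.

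A non-zero skew endomorphism has rank at least $2$. Its eigenspaces for non-zero eigenvalues are isotropic, so they have dimension at most $\lfloor n/2\rfloor\le n-2$. The common zero set therefore has codimension at least $2$, and the denominator is constant. ∎

For a subspace $P\subset S^2T$ put
$$r(P)=\max_{\xi\in T^*}\ \dim\{d_\xi\sigma:\sigma\in P\}.$$
This is the maximal number of functionally independent elements of $P$. The *saturation* of $P$ is the space of all $\tau\in S^2T$ with
$$d\tau\wedge d\sigma_1\wedge\dots\wedge d\sigma_{r(P)}=0\quad\text{for all }\sigma_i\in P .$$
These are polynomial identities in $\xi$. So $\tau$ lies in the saturation as soon as $d_\xi\tau\in\{d_\xi\sigma:\sigma\in P\}$ for all $\xi$ in some non-empty open set. Conversely, this inclusion holds for generic $\xi$ if $\tau$ lies in the saturation. In particular, saturation preserves inclusions.

Call $P$ *saturated* if it equals its saturation. From the definition,
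$$P\text{ saturated and }P\subsetneq\tilde P\quad\Longrightarrow\quad r(P)<r(\tilde P).\tag{8}$$

The derivation $E\cdot$ is differentiation along the vector field $\xi\mapsto E^*\xi$. If it kills $P$, it kills the saturation of $P$. So Lemma 6 gives
$$\dim P_1\ge3\quad\Longrightarrow\quad P_1\text{ is saturated and }r(P_1)\le n-1.\tag{9}$$

The last lemma of this section will control the curvature in §5.

**Lemma 8.** *Suppose that $\Phi_B\neq0$ and that all its values lie in $P_1$. Then $\dim P_1\ge3$, and the following hold.*

*(i) $W(X,Y)=\omega(X,Y)E$, where $E$ has rank $2$, $E^2=0$, and $\omega$ is a $2$-form with kernel $N=\ker E$. Moreover, $\Phi_B$ is a multiple of $\Phi_E$.*

*(ii) $P_1=S^2N\oplus\mathbb Rq$, where $q=\Phi_E(a,b)$ for any $a,b$ with $\omega(a,b)=1$.*

*(iii) The only saturated subspace of $P_1$ containing the values of $\Phi_B$ is $P_1$.*

*Proof.* Suppose $\dim P_1\le2$. Write $\Phi_B=\beta_1g^{-1}+\beta_2\rho$, with $2$-forms $\beta_i$ and with $\rho$ independent of $g^{-1}$. The cyclic sum of $U\odot\Phi_B(X,Y)$ vanishes. So $\ell_1\odot g^{-1}+\ell_2\odot\rho=0$, where $\ell_i$ is the cyclic sum of $\beta_i(X,Y)U$. The quadric $g^{-1}$ is irreducible and does not divide $\rho$, so $\ell_1=\ell_2=0$. Taking $X,Y,U$ independent gives $\beta_1=\beta_2=0$, a contradiction. Hence $\dim P_1\ge3$, and Lemma 6 applies.

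(i) Let $E$ be any non-zero value of $Z$. It kills every $\Phi_B(X,Y)$, which means that
$$E^*\xi\wedge B^*\xi+\xi\wedge B^*E^*\xi=0\quad\text{for all }\xi.\tag{10}$$
Wedging with $\xi$ gives $\xi\wedge E^*\xi\wedge B^*\xi=0$. So $\xi\wedge B^*\xi=m(\xi)\,\xi\wedge E^*\xi$ on an open set. By Lemma 7 we may take $m$ constant, so $B=mE+cI$. Here $m\ne0$ because $\Phi_B\ne0$.

Every value of $Z$ is therefore a multiple of the trace-free part of $B$. Thus $Z=\omega\otimes E$ for a $2$-form $\omega$. Equation (10) becomes $\xi\wedge(E^*)^2\xi=0$, so $E^2$ is scalar.

Pair symmetry of $Z$ makes $\omega$ a non-zero multiple of $g(E\cdot,\cdot)$. The Bianchi identity then gives $\omega\wedge\omega=0$. So $E$ has rank $2<n$, and the scalar $E^2$ is zero. The Ricci tensor of $Z$ is a multiple of $g(E^2\cdot,\cdot)$ and so vanishes. Hence $Z=W$.

(ii) Write a general quadratic form as
$$\sigma=s+\nu_1\odot a+\nu_2\odot b+c_1a\odot a+c_2a\odot b+c_3b\odot b,\qquad s\in S^2N,\ \nu_i\in N.$$
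The vectors $Ea,Eb$ are independent and lie in $N$. So $E\cdot\sigma=0$ exactly when all $c_i$ vanish and $\nu_1\odot Ea+\nu_2\odot Eb=0$. The last equation says that $(\nu_1,\nu_2)$ is a multiple of $(Eb,-Ea)$.

(iii) Such a subspace contains $q$ and all $\Phi_E(\nu,a)=\nu\odot Ea$ with $\nu\in N$. These include $n-1$ functionally independent forms. Now apply (8) and (9). ∎

## 4. The sequence stabilises by the $n$th step

In this section and the next, $\Omega$ is a connected open set of regular points. We assume that on $\Omega$ we have $W\ne0$ and that every fibre of $P_1$ contains a non-degenerate form.

**Lemma 9.** *Suppose $\operatorname{rank}P_1\ge3$. Over an open subset of $\Omega$, let $P\subset P_1$ be a subbundle with saturated fibres such that $P'$ has constant rank. Then the fibres of $P'$ are saturated on a dense open subset.*

*Proof.* On a dense open set, $r=r(P')$ is locally constant. There the saturation of $P'$ is the kernel of a smooth bundle map, so it is a subbundle on a smaller dense open set. Let $\tau$ be a local section of this subbundle near a point $x$. Then $\tau$ is a section of $P$, since $P$ is saturated. We must show that $\tau(x)\in P'(x)$.

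Choose sections $\sigma_1,\dots,\sigma_r$ of $P'$ whose fibre differentials are independent at some $\xi_0\in T^*_x$. Near $\xi_0$ in the total space $T^*M$ we can write
$$\tau=G(y,\sigma_1,\dots,\sigma_r),$$
where $G$ is smooth and $y$ is the base point. At $x$ we have $\nabla_X\sigma_i=\pi_i(X)+X\odot\mu_i$, with $\pi_i(X)\in P(x)$.

Differentiate the formula for $\tau$ along the horizontal lift of $X$. Near $\xi_0$ in $T_x^*$ we obtain
$$\nabla_X\tau=h_X+mX,\qquad m=\sum_i\frac{\partial G}{\partial\sigma_i}\,\mu_i .\tag{11}$$
Here vectors are regarded as linear functions, and $h_X$ is a smooth function of finitely many elements of $P(x)$. The function $m$ does not depend on $X$.

By Lemma 6, some non-zero $E\in\mathfrak{so}(g)$ kills $P(x)$. It therefore kills $h_X$, and
$$E\cdot\nabla_X\tau=m\,EX+(E\cdot m)\,X .$$
Multiply by $Y$ and skew-symmetrise in $X,Y$:
$$X\odot(E\cdot\nabla_Y\tau)-Y\odot(E\cdot\nabla_X\tau)=m\,\Phi_E(X,Y).$$
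The left side is a cubic form. By Lemma 7, $m$ agrees on an open set with a linear form $\mu\in T_x$.

By (11), the quadratic form $\nabla_X\tau-X\odot\mu$ equals $h_X$ on that open set. So it lies in the saturation of $P(x)$, which is $P(x)$. Thus $\tau(x)\in P'(x)$. ∎

**Proposition 10.** *On $\Omega$ we have $P_n'=P_n$. If $\operatorname{rank}P_1\ge3$, the fibres of $P_1,\dots,P_n$ are saturated on a dense open subset.*

*Proof.* The second assertion follows from (9) and Lemma 9 by induction.

If $P_{j+1}=P_j$ for some $j<n$, the first assertion is clear. Otherwise $P_1\supsetneq\dots\supsetneq P_n$, and we claim that $P_n=0$. If $\operatorname{rank}P_1\le2$, this holds because $n\ge3$. If $\operatorname{rank}P_1\ge3$, apply (8) and (9) at a point where all the $P_j$ are saturated. They give $r(P_j)\le n-j$, so $P_n=0$. ∎

## 5. No integrability condition remains

Write $P=P_n$. Since $P'=P$ and (6) is injective, there are a unique connection $D$ on $P$ and a unique bundle map $\mu:P\to T$ such that
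$$\nabla_X\sigma=D_X\sigma+X\odot\mu(\sigma).\tag{12}$$
The solutions of (1) are exactly the $D$-parallel sections. By (4), a change of representative replaces $D$ by an isomorphic connection.

**Proposition 11.** *The connection $D$ is flat.*

*Proof.* Let $F$ be the curvature of $D$. Differentiating (12) gives
$$F(X,Y)\sigma=R(X,Y)\cdot\sigma+\Phi_A(X,Y),\qquad AX=\nabla_X(\mu(\sigma))-\mu(D_X\sigma).$$
Since $\sigma\in P_1$, it follows that $F\sigma=\Phi_B$ for some $B$. The values of this $\Phi_B$ lie in $P$.

Suppose $F\neq0$ somewhere. By Lemma 8 and Proposition 10, there is an open set on which $F\ne0$ and
$$W=\omega\otimes E,\qquad P=P_1=S^2N\oplus\mathbb Rq .$$
This is already impossible for $n=3$, since $E$ has rank $2$ and square zero. We now exclude it in general.

The distribution $N$ is smooth, being the common kernel of the $W(X,Y)$. We may choose $\omega$, $E$ and $q$ smoothly. Put $\bar T=T/N$, a bundle of rank $2$, and write $\bar X$ for the class of $X$. The class of $q$ in $(N\odot T)/S^2N=N\otimes\bar T$ is
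$$\bar q=Eb\otimes\bar a-Ea\otimes\bar b .$$
It has rank $2$, and its contraction with $\omega$ is $E$. We shall use the fact that a $1$-form $\gamma$ with $\gamma(X)\bar Y=\gamma(Y)\bar X$ for all $X,Y$ is zero.

*Step 1. We may assume that $N$ is parallel and flat, and that $S(\cdot,N)=0$.*

Let $\nu$ be a nowhere zero section of $N$. Since $\nu\odot\nu\in P'$, there is a vector $\zeta$ with $\nu\odot\nabla_X\nu-X\odot\zeta\in P$ for all $X$. Projecting to $S^2\bar T$ shows that $\zeta\in N$. Therefore
$$\nu\otimes\overline{\nabla_X\nu}-\zeta\otimes\bar X=c(X)\,\bar q$$
for some $1$-form $c$.

Reduce the first factor modulo $\nu$. As a linear function of $X$, the right side has rank at most $1$. The left side has rank $2$ unless $\zeta$ is a multiple of $\nu$. So $\zeta$ is a multiple of $\nu$. Since $\bar q$ has rank $2$, the displayed equation now gives $c=0$. Thus
$$\nabla_X\nu=\nabla^N_X\nu+\lambda(\nu)X,$$
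where $\nabla^N$ is a connection on $N$ and $\lambda\in\Gamma(N^*)$. In particular $N$ is integrable.

Differentiate this equation and use $W(X,Y)\nu=0$. The curvature $R^N$ of $\nabla^N$ satisfies
$$R^N(X,Y)\nu+\gamma(X)Y-\gamma(Y)X=0,\qquad\gamma(X)=(\nabla^N_X\lambda)(\nu)+S(X,\nu).$$
Reducing modulo $N$ gives $\gamma=0$, and then $R^N=0$.

For sections $\nu_1,\nu_2$ of $N$, the exterior derivative of $\lambda$ along the leaves is
$$(\nabla^N_{\nu_1}\lambda)(\nu_2)-(\nabla^N_{\nu_2}\lambda)(\nu_1).$$
This vanishes because $S$ is symmetric. So locally $\lambda=-du|_N$ for some function $u$. Changing the representative by this $u$ makes $\lambda=0$. For the new representative, the identities $R^N=0$ and $\gamma=0$ give the claim.

*Step 2. The equation for $\bar q$.*

Now $D=\nabla$ on $S^2N$, and this connection is flat. Define a $1$-form $\alpha$ by $Dq\equiv\alpha\otimes q$ modulo $S^2N$.

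Since $F\ne0$, Lemma 8(i) shows that $Fq$ is a nowhere zero multiple of $\Phi_E$. Modulo $S^2N$ we have $Fq\equiv d\alpha\otimes q$ and $\Phi_E\equiv\omega\otimes q$. Hence
$$\varphi:=d\alpha\ \text{ is a nowhere zero section of }\Lambda^2\bar T^*.\tag{13}$$

Projecting (12) for $q$ to $S^2\bar T$ shows that $\mu(q)\in N$. Take a parallel frame $(\nu_i)$ of $N$, and write $\bar q=\sum\nu_i\otimes y_i$ and $\mu(q)=\sum m_i\nu_i$. The sections $y_i$ span $\bar T$, and
$$\nabla_Xy_i=\alpha(X)y_i+m_i\bar X.\tag{14}$$

*Step 3. The tensor $C(X,Y,U)=(\nabla_XS)(Y,U)-(\nabla_YS)(X,U)$ vanishes.*

Let $0\neq\nu\in N$. By (14), $\nabla_\nu\bar q$ is a multiple of $\bar q$. The tensor $W$ is a contraction of $\omega\otimes\omega\otimes\bar q$, and $\omega$ spans a parallel line bundle. So $\nabla_\nu W=cW$ for some number $c$. Also $(\nabla_XW)(Y,\nu)=0$, because $N$ is parallel and $W(\cdot,N)=0$.

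The second Bianchi identity for $R=W+\hat S$ in the arguments $\nu,X,Y$ therefore reads
$$c\,\omega(X,Y)EU=C(X,Y,U)\nu-C(\nu,Y,U)X-C(X,\nu,U)Y .$$
Take $\bar X,\bar Y$ independent. Reducing modulo $N$ shows that the last two coefficients vanish. Since $E$ has rank $2$, we then get $c=0$ and $C(X,Y,\cdot)=0$. Such pairs $X,Y$ are dense, so $C=0$.

*Step 4. The contradiction.*

Write $\nabla\varphi=\kappa\otimes\varphi$. Since $\kappa\wedge\varphi=d\varphi=0$, the form $\kappa$ vanishes on $N$. Because $\bar T$ has rank $2$,
$$\varphi(X,Y)y=\varphi(X,y)\bar Y-\varphi(Y,y)\bar X\quad\text{for }y\in\bar T.\tag{15}$$
Fix $i$, and put $y=y_i$, $m=m_i$ and $\beta=dm-m\alpha$. Differentiating (14) gives
$$S(Y,y)\bar X-S(X,y)\bar Y=\varphi(X,Y)y+\beta(X)\bar Y-\beta(Y)\bar X .$$
By (15), this says that $\beta=-(S+\varphi)(\cdot,y)$.

We compute $d\beta-\alpha\wedge\beta$ in two ways. By the definition of $\beta$, it equals $-m\varphi$. By the formula just found, together with (14) and (15), its value on $(X,Y)$ is
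$$-C(X,Y,y)-\kappa(X)\varphi(Y,y)+\kappa(Y)\varphi(X,y)+2m\varphi(X,Y)=\big(\kappa(y)+2m\big)\varphi(X,Y).$$
Hence $m_i=-\frac13\kappa(y_i)$ for every $i$.

After renumbering and shrinking, $y_1$ and $y_2$ are independent. Then (14) gives
$$\nabla(y_1\wedge y_2)=\big(2\alpha-\tfrac13\kappa\big)\otimes(y_1\wedge y_2).$$
The line bundle $\Lambda^2\bar T$ is flat, because $N$ and $\Lambda^nT$ are flat. So both $\kappa$ and $2\alpha-\frac13\kappa$ are closed. Thus $d\alpha=0$, contradicting (13). ∎

## 6. Proofs of Theorems 1, 2(a) and 3

*Proof of Theorem 1.* Under the hypotheses of (b), a small neighbourhood of $x$ satisfies the assumptions on $\Omega$. By Propositions 10 and 11, the solutions of (1) there are the parallel sections of a flat connection on $P_n$. This proves (b).

For (a), suppose first that $W(x)=0$. By regularity and Lemma 5, $W\equiv0$ near $x$. Then $P_n=S^2T$, and the structure is locally that of a flat metric of any signature.

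Now let $W(x)\ne0$. A metric in the class gives a solution $\sigma$ of the same signature, and $\sigma(x)\in P_n(x)$. Conversely, by (b), a non-degenerate element of $P_n(x)$ extends to a solution $\sigma$ near $x$. Then $g_\sigma$ is the required metric. ∎

*Proof of Theorem 2(a).* Necessity is clear. Write $O_k$ for a smooth section whose $(k-1)$-jet vanishes at $x$. Suppose the $n$-jet of the structure at $x$ is that of the metric $g_\sigma$. By §2,
$$\nabla_X\sigma=X\odot\mu+O_{n+1}.$$
Differentiating shows that the bundle map defining $P_1$ sends $\sigma$ to $O_n$. This map has constant rank, so $\sigma=\sigma_1+O_n$ for some section $\sigma_1$ of $P_1$.

Suppose that $\sigma=\sigma_j+O_{n+1-j}$, with $\sigma_j\in\Gamma(P_j)$ and $j<n$. Then $\nabla_X\sigma_j=X\odot\mu+O_{n-j}$. The map defining $P_{j+1}$ has constant rank, so $\sigma=\sigma_{j+1}+O_{n-j}$ for some $\sigma_{j+1}\in\Gamma(P_{j+1})$.

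By induction $\sigma(x)\in P_n(x)$, and Theorem 1 applies. ∎

*Proof of Theorem 3.* We use two algebraic facts from [DE], recalled in [E, §§0–1].

- The condition defining $P_1$ is $V^{(ab}{}_d\sigma^{c)d}=0$.
- If a non-degenerate $\sigma$ satisfies it, then $V^{ab}{}_c=\rho^{d(a}\sigma^{b)e}\epsilon_{cde}$ for some $\rho\in S^2T$.

These give the stated necessary conditions. Assume those conditions.

Substitution shows that the pencil lies in $P_1$. So the non-degenerate elements are dense in $P_1$, and by the second fact they lie in the pencil. Hence $P_1$ is the pencil near $x$. Since (6) is injective, $d=\operatorname{rank}P_2\le 2$.

If $d=0$, then (1) has no non-zero solution near $x$. If $d=2$, then $P_3=P_2=P_1$, and Theorem 1 applies.

If $d=1$, then $\tau$ spans $P_2$. Every solution is a section of $P_2$. So metrisability requires that $\tau$ be non-degenerate and that $P_3=P_2$ near $x$. By Theorem 1, these two conditions also suffice. Finally, $P_3=P_2$ means that $(\nabla_a\tau^{bc}-\alpha_a\tau^{bc})_\circ=0$ for some $\alpha$. The identity $\tau_{bc}(\alpha_a\tau^{bc})_\circ=\frac52\alpha_a$ forces $\alpha=\frac25\omega$. ∎

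## 7. Sharpness: proof of Theorem 2(b) and (c)

Our examples are non-metric deformations of metrics of the type studied by Sekigawa and by Kowalski, Tricerri and Vanhecke [KTV].

**The connections.** Choose signs $\eta_1,\dots,\eta_n$ giving the required signature, and put $\sigma_0=\sum\eta_i\,e_i\odot e_i$. For $1\le i<n$ define $J_i$ by
$$J_ie_{i+1}=e_i,\qquad J_ie_i=-\eta_i\eta_{i+1}e_{i+1},\qquad J_ie_k=0\ \text{ otherwise}.$$
Then $J_i\cdot\sigma_0=0$. Let $\Pi$ be the coordinate projection onto $e_n$. For $c\in\{0,1\}$ put
$$G=J_2+\dots+J_{n-1}+c\,\Pi .$$
This is a tridiagonal matrix acting on $\langle e_2,\dots,e_n\rangle$.

Use coordinates $(t,y_2,\dots,y_n)$ on $\mathbb R^n$, and let $f=f(y_2)$ be a positive function. Realise $(e_i)$ as the frame dual to
$$\theta^1=f\,dt,\qquad\theta^i=dy_i+(Gy)_i\,dt\quad(i\ge2).$$
Define $\nabla^c$ by
$$\nabla^c_Xe_i=dt(X)\,(f'J_1+G)e_i .$$
Its connection matrix $\Gamma=(f'J_1+G)\,dt$ satisfies $d\theta+\Gamma\wedge\theta=0$, so $\nabla^c$ is torsion-free. It preserves $e^{ct}\theta^1\wedge\dots\wedge\theta^n$. Its curvature is
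$$R=-\frac{f''}{f}\,\theta^1\wedge\theta^2\otimes J_1 .$$
The connection $\nabla^0$ is the Levi-Civita connection of $\sum\eta_i(\theta^i)^2$.

**The spaces $P_j$.** Work where $f''\ne0$, and put $N_k=\langle e_k,\dots,e_n\rangle$, with $N_{n+1}=0$. We claim that
$$P_j=\mathbb R\sigma_0\oplus S^2N_{j+2}\qquad(1\le j\le n-1).\tag{16}$$
Since $R(e_3,\cdot)=0$, observation (5) shows that $P_1$ is the kernel of $\sigma\mapsto J_1\cdot\sigma$. This is (16) for $j=1$.

Assume (16) for some $j$, and take $\sigma\in P_j$ with constant coefficients. Then $\sigma\in P_{j+1}$ if and only if, for some $\mu$,
$$dt(X)\,G\cdot\sigma-X\odot\mu\in P_j\quad\text{for all }X .$$
Taking $X=e_2$ gives $e_2\odot\mu\in P_1$, which forces $\mu=0$. So
$$P_{j+1}=\{\sigma\in P_j:\ G\cdot\sigma\in P_j\}.$$
We have $G\cdot\sigma_0=2c\eta_n\,e_n\odot e_n$. If $j\le n-2$, this lies in $P_j$, and for $s\in S^2N_{j+2}$,
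$$G\cdot s\equiv2\,e_{j+1}\odot s(\theta^{j+2},\cdot)\pmod{S^2N_{j+2}}.$$
Thus $G\cdot s\in P_j$ exactly when $s\in S^2N_{j+3}$. This proves (16).

In particular $P_{n-1}=\mathbb R\sigma_0$. The last step gives
$$P_n=\mathbb R\sigma_0\ \text{ if }c=0,\qquad P_n=0\ \text{ if }c=1.$$
So every point with $f''\ne0$ is regular for both connections. Every local solution of (1) for $\nabla^1$ vanishes at such points.

**The jets.** We claim that for $0\le k\le n-2$ the frame components of $(\nabla^c)^kR$ have three properties:

- they are independent of $c$;
- they depend only on $y_2,\dots,y_{k+2}$;
- they vanish if some index exceeds $k+2$.

This is clear for $k=0$. Suppose it holds for $\Psi=(\nabla^c)^kR$, with $k\le n-3$. Then
$$\nabla^c\Psi=\sum_{i=2}^{k+2}\big(\theta^i-f^{-1}(Gy)_i\,\theta^1\big)\otimes\frac{\partial\Psi}{\partial y_i}+f^{-1}\theta^1\otimes(f'J_1+G)\cdot\Psi .$$
For $i\le k+2\le n-1$, the function $(Gy)_i$ is independent of $c$ and depends only on $y_2,\dots,y_{k+3}$. We have $\Pi\cdot\Psi=0$, since the index $n$ does not occur in $\Psi$. Finally, $f'J_1+G$ raises an index by at most one. This proves the claim for $k+1$.

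We now use a classical fact about torsion-free connections [Ei]. In normal coordinates, the $(n-1)$-jet of the Christoffel symbols at the centre is a universal function of $R,\nabla R,\dots,\nabla^{n-2}R$ there. At any point, take the normal coordinates of $\nabla^0$ and of $\nabla^1$ determined by the frame $(e_i)$. By the claim, the two connections have the same $(n-1)$-jet in these coordinates.

Taking $f=e^{y_2}$ proves Theorem 2(b).

For (c), take $c=1$ and $f=1+\exp(-1/y_2^2)$, with $f(0)=1$. The curvature vanishes to infinite order along $y_2=0$. So the infinite jet of the connection at such a point is that of the flat connection. But $f''\ne0$ on a dense set, so (1) has no non-zero solution on any open set. ∎
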